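\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title[Sharp solvability conditions]{Sharp solvability conditions for potential systems with singular $\phi$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$-[\phi(u')]'=\nabla_uF(t,u),\qquad \big(\phi(u')(0),-\phi(u')(T)\big)\in\partial j(u(0),u(T)),$$
where $\phi$ is a gradient homeomorphism of a ball $B_a\subset\R^N$ onto $\R^N$ and $j$ is convex. Jebelean proved solvability when $\int_0^TF(t,x)\,dt\to+\infty$ as $|x|\to\infty$, provided that $j$ vanishes on the diagonal and that both $\nabla_uF$ and $j|_{D(j)}$ are bounded. We show that for $N=1$ both boundedness assumptions can be deleted. For every $N\ge2$ the second can be deleted but the first cannot: solutions may fail to exist for gradients of arbitrarily slow growth. We then find the sharp substitute. When $j|_{D(j)}$ is bounded and $N\ge 2$, coercivity of $\int_0^T\min_{|y-x|\le r}F(t,y)\,dt$ guarantees a solution if and only if $r$ is at least an explicit radius, equal to $Ta/4$ for the periodic problem and to $Ta/2$ for the Neumann problem. The same radius is the threshold for minimum energy solutions in all dimensions. We also characterize the functions $j$ for which the problem is solvable for every $F$.
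\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 34B15, 34C25, 47J30, 49J35

\noindent Keywords and phrases: Singular $\phi$-Laplacian; Subdifferential; Ahmad-Lazer-Paul condition; Saddle-point theorem; Nonexistence; Best constant

\section{Introduction}

\noindent This paper is about the system
\begin{equation}\label{sys}
-[\phi(u')]'=\nabla_uF(t,u)\quad\mbox{in }[0,T],
\end{equation}
together with the boundary condition
\begin{equation}\label{bc}
\big(\phi(u')(0),-\phi(u')(T)\big)\in\partial j(u(0),u(T)).
\end{equation}
The setting is that of Jebelean \cite{Je}:
\begin{itemize}
\item[$(H_\Phi)$] {\sl $\Phi:\overline B_a\to\R$ is continuous, strictly convex and of class $C^1$ in $B_a$, and $\phi=\nabla\Phi$ maps $B_a$ homeomorphically onto $\R^N$, with $\phi(0)=0$;}
\item[$(H_F)$] {\sl $F$ and $\nabla_uF$ are continuous on $[0,T]\times\R^N$, and $F(\cdot,0)=0$;}
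\item[$(H_j)$] {\sl $j:\R^N\times\R^N\to[0,+\infty]$ is convex and lower semicontinuous, and $j(0,0)=0$.}
\end{itemize}
We write $B_a$ for the open Euclidean ball of radius $a<\infty$ about the origin, $\partial j$ for the convex subdifferential, and $D(j)=\{j<\infty\}$. The normalization $F(\cdot,0)=0$ can always be arranged by subtracting $F(t,0)$, and we do this tacitly in the examples. The model operator is the relativistic acceleration, for which $\phi(y)=y/\sqrt{1-|y|^2}$.

A \emph{solution} is a function $u\in C^1([0,T];\R^N)$ such that $|u'|<a$ on $[0,T]$, $\phi(u')$ is of class $C^1$, and \eqref{sys}-\eqref{bc} hold. Put
$$D_{Ta}:=\{(x,y):|x-y|<Ta\},\qquad d_N^1:=\{(x,x):x\in\R^N\}.$$
Every solution has $(u(0),u(T))\in D(j)\cap D_{Ta}$. So, among proper convex lower semicontinuous functions $j$, only those satisfying the following weakening of $(H_j)$ can admit solutions:
\begin{itemize}
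\item[$(H_j^0)$] {\sl $j:\R^N\times\R^N\to(-\infty,+\infty]$ is convex and lower semicontinuous, and $D(j)\cap D_{Ta}\ne\emptyset$.}
\end{itemize}
The periodic conditions correspond to the indicator function of $d_N^1$, and the Neumann conditions to $j\equiv0$. In both cases $j|_{d_N^1}\equiv0$.

\medskip
Singular $\phi$-Laplacians were treated by degree theory by Bereanu and Mawhin \cite{BeMa}, and variationally by Brezis and Mawhin \cite{BrMa0,BrMa}. Bereanu, Jebelean and Mawhin \cite{BJM} brought them within the critical point theory of Szulkin \cite{Sz}. The general condition \eqref{bc} was studied in \cite{Je}; non-potential and discrete versions followed in \cite{JeSe2,GJS}. A central role is played by the averaged potential
$$V(x):=\int_0^TF(t,x)\,dt$$
and by the conditions $V(x)\to\pm\infty$ as $|x|\to\infty$, which go back to Ahmad, Lazer and Paul \cite{ALP}. Assume that $\nabla_uF$ is bounded. Then $V\to-\infty$ gives a minimum energy solution \cite[Corollary 4.9]{Je}. If $j|_{d_N^1}\equiv0$ and $j|_{D(j)}$ is bounded, then $V\to+\infty$ gives a saddle-point solution \cite[Theorem 4.12]{Je}; see \cite{JeSe1} for the periodic and Neumann cases. Unbounded gradients are allowed in \cite[Theorem 4.15]{Je}, at the price of conditions on $F(t,\cdot)$ that hold uniformly in $t$. They are also considered, for the periodic $p$-relativistic problem, in \cite{CDJS}.

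Since admissible functions have oscillation at most $Ta$, the condition $V\to+\infty$ produces the saddle geometry with no assumption at all on $\nabla_uF$. It is therefore natural to ask whether it suffices for solvability. We prove that it does for $N=1$, that it does not for any $N\ge2$, and we determine how much more is needed. For $r\ge0$ let
\begin{equation}\label{Vr}
V_r^-(x):=\int_0^T\min_{|y-x|\le r}F(t,y)\,dt,\qquad V_r^+(x):=\int_0^T\max_{|y-x|\le r}F(t,y)\,dt,
\end{equation}
and define
\begin{equation}\label{rho}
\rho:=\frac{Ta+\sigma}{4},\qquad\sigma:=\sup\big\{|x-y|:(x,y)\in D(j)\cap\overline D_{Ta}\big\}.
\end{equation}
Thus $\rho=Ta/4$ for the periodic problem and $\rho=Ta/2$ for the Neumann problem. Our main result (Theorem \ref{main}) applies to every $\phi$ and to every $j$ admitted in \cite[Theorem 4.12]{Je}. It states that
\begin{itemize}
\item $V_r^-\to+\infty$ implies solvability if and only if $r\ge\rho$ or $N=1$;
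\item $V_r^+\to-\infty$ implies solvability if and only if $r\ge\rho$.
\end{itemize}

\medskip
We proceed as follows. In Section \ref{s2} we identify the solutions with the critical points of the energy under $(H_j^0)$ alone (Theorem \ref{crit}). Section \ref{s3} gives a necessary and sufficient condition on $j$ for solvability with every $F$ (Theorem \ref{univ}). Section \ref{s4} contains the existence results for systems (Theorems \ref{min} and \ref{saddle}). In particular, for bounded $\nabla_uF$ we only need $j$ to be finite on the diagonal and $V(x)-j(x,x)\to+\infty$ (Corollary \ref{bdd}). In Section \ref{s5} we remove all growth restrictions in the scalar case (Theorem \ref{scalar}). Section \ref{s6} constructs problems without solutions (Theorem \ref{counter}) and concludes with the main theorem. Three elementary facts are proved in the Appendix.

\section{A variational characterization of the solutions}\label{s2}

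\noindent Hypotheses $(H_\Phi)$ and $(H_F)$ are in force throughout. In this section and the next, $j$ is only required to satisfy $(H_j^0)$.

Let $C:=C([0,T];\R^N)$, with the norm $\|\cdot\|_\infty$, and identify $\R^N$ with the constant functions. Let $\cK$ be the set of Lipschitz functions $v\in C$ with $|v'|\le a$ almost everywhere. Following \cite{Je}, set
$$\Psi(v):=\int_0^T[\Phi(v')-\Phi(0)]\ \mbox{ if }v\in\cK,\qquad\Psi(v):=+\infty\ \mbox{ otherwise},$$
$$J(v):=j(v(0),v(T)),\qquad\cI:=\Psi+J,\qquad\cD:=D(\cI),\qquad\cE(v):=\cI(v)-\int_0^TF(t,v)\,dt.$$
The functional $\cI$ is proper, convex and lower semicontinuous on $C$, and the last term of $\cE$ is of class $C^1$ \cite[Section 3]{Je}. Also, $0\le\Psi\le c_\Phi:=T(\max\Phi-\Phi(0))$ on $\cK$. A \emph{critical point} of $\cE$ is a function $u\in\cD$ with
\begin{equation}\label{cp}
\cI(v)-\cI(u)\ge\int_0^T\ip{\nabla_uF(t,u)}{v-u}\,dt\quad\mbox{for all }v\in C.
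\end{equation}
Local minimizers of finite energy are critical points \cite[Proposition 1.1]{Sz}. Bounded subsets of $\cK$ are relatively compact in $C$. Hence $\cE$ attains its infimum on a closed set $S$ as soon as $\{v\in S:\cE(v)\le c\}$ is nonempty and bounded for some $c\in\R$.

Under $(H_j)$, the substantial implication in the next theorem is \cite[Theorem 3.2]{Je}. The proof below replaces the auxiliary boundary value problem used there by the sum rule for subdifferentials.

\begin{theorem}\label{crit}
A function is a solution of \eqref{sys}-\eqref{bc} if and only if it is a critical point of $\cE$.
\end{theorem}

\begin{proof}
A solution satisfies \eqref{cp}, by the convexity of $\Phi$ and $j$ and an integration by parts.

Conversely, let $u$ be a critical point. Put $h:=\nabla_uF(\cdot,u)$ and $H(v):=\Psi(v)-\int_0^T\ip hv$, so that $u$ minimizes $H+J$. The function
$$Q(x,y):=\inf\{H(v):v(0)=x,\ v(T)=y\}$$
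is convex, finite on $\overline D_{Ta}$ and equal to $+\infty$ elsewhere. The point $z:=(u(0),u(T))$ minimizes $Q+j$, and $Q(z)=H(u)$. By $(H_j^0)$, the open set $D_{Ta}$ meets the relative interior of $D(j)$. Therefore $\partial(Q+j)=\partial Q+\partial j$ \cite[Theorem 23.8]{Ro}, and there is $(p,-q)\in\partial j(z)$ with $(-p,q)\in\partial Q(z)$. The last inclusion shows that $u$ minimizes
$$v\mapsto H(v)+\ip p{v(0)}-\ip q{v(T)}$$
over all of $\cK$. Adding constants to $u$, we find $q=p-\int_0^Th$. With $\pi(t):=p-\int_0^th$, an integration by parts turns this functional into
$$\int_0^T\big[\Phi(v')-\Phi(0)-\ip{\pi(t)}{v'}\big]\,dt.$$
The only minimum point of $y\mapsto\Phi(y)-\ip{\pi(t)}y$ on $\overline B_a$ is $\phi^{-1}(\pi(t))$. Hence $u'=\phi^{-1}(\pi)$. It follows that $u\in C^1$, $|u'|<a$ and $\phi(u')=\pi$, which gives \eqref{sys} and \eqref{bc}.
\end{proof}

\section{Universal solvability}\label{s3}

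\begin{theorem}\label{univ}
The following statements are equivalent:

(i) problem \eqref{sys}-\eqref{bc} has a solution for every $F$;

(ii) $\overline{D(j)}$ contains no half-line parallel to $d_N^1$;

(iii) $D(j)\cap\overline D_{Ta}$ is bounded.
\end{theorem}

\begin{proof}
$(iii)\Rightarrow(i)$. The set $\cD$ is bounded, so $\cE$ has a minimizer and Theorem \ref{crit} applies.

$(ii)\Rightarrow(iii)$. An unbounded closed convex set in a Euclidean space contains a half-line \cite[Theorem 8.4]{Ro}, and any half-line in $\overline D_{Ta}$ is parallel to $d_N^1$.

$(i)\Rightarrow(ii)$. Suppose that $\overline{D(j)}$ contains a half-line with direction $(e,e)$, $|e|=1$. Then the relative interior of $D(j)$ is mapped into itself by adding $r(e,e)$, $r\ge0$ \cite[Corollary 8.3.1]{Ro}. Take an affine function $u_0$ whose pair of end values lies in this relative interior and in $D_{Ta}$. Then $u_0+re\in\cD$ for all $r\ge0$. Since $j$ has an affine minorant, there are $b\in\R^N$ and $c\in\R$ such that
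$$\cI_0(v):=\cI(v)-\int_0^T\ip bv+c\ge0\quad(v\in C).$$
By convexity, $\beta(r):=\sup_{0\le r'\le r}\cI_0(u_0+r'e)$ is finite. Choose a continuous function $g$ with
$$Tg(s)>\beta\big(|s|+Ta+\|u_0\|_\infty+1\big)\quad(s\in\R),$$
and let $F(t,x):=\ip bx+\int_0^{\ip xe}g$. Suppose that $u$ is a solution. Put $s(t):=\ip{u(t)}e$, $r:=\|s\|_\infty+\|u_0\|_\infty+1$ and $v:=u_0+re$. Then $\ip{v-u}e\ge1$ and $Tg(s(t))>\beta(r)$ on $[0,T]$. Now \eqref{cp} gives the contradiction
$$\beta(r)\ge\cI_0(v)-\cI_0(u)\ge\int_0^Tg(s(t))\ip e{v-u}\,dt>\beta(r).\qedhere$$
\end{proof}

\begin{remark}
The sufficient conditions in \cite[Theorem 4.1, Corollaries 4.2 and 4.5]{Je} are not necessary. For the indicator function of $\{(x,y):|x+y|\le1\}$, statement $(iii)$ holds. Yet both projections of $D(j)$ are unbounded, and the constant $\lambda_1$ of \cite{Je} is zero because $\cD$ contains nonzero constants.
\end{remark}

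\section{Minimum energy and saddle-point solutions}\label{s4}

\noindent From now on we assume $(H_j)$, so that $\cI\ge0=\cI(0)$. The number $\rho$ in \eqref{rho} enters through the following fact, proved in the Appendix:
\begin{equation}\label{centre}
\mbox{for every }u\in\cD\mbox{ there is }x\in\R^N\mbox{ with }\|u-x\|_\infty\le\rho.
\end{equation}
We call such an $x$ a \emph{centre} of $u$. We measure the local size of the gradient by
$$\ell(x):=\int_0^T\max_{|y-x|\le\rho}|\nabla_uF(t,y)|\,dt.$$
By the mean value theorem,
\begin{equation}\label{comp}
V-r\ell\le V_r^-\le V\le V_r^+\le V+r\ell\qquad(0\le r\le\rho).
\end{equation}
Unless otherwise stated, limits of functions of $x$ are taken as $|x|\to\infty$.

\begin{theorem}\label{min}
If $\limsup V_\rho^+(x)<0$, then problem \eqref{sys}-\eqref{bc} has a solution which minimizes $\cE$ on $C$.
\end{theorem}

\begin{proof}
If $x$ is a centre of $u\in\cD$, then $\cE(u)\ge-V_\rho^+(x)$. So the set $\{\cE\le0\}$ is bounded, and it contains $0$. Hence $\cE$ has a minimizer, and Theorem \ref{crit} applies.
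\end{proof}

A sequence $\{u_n\}\subset\cD$ is a \emph{(PS)-sequence} if $\cE(u_n)$ converges in $\R$ and, for some $\varepsilon_n\to0^+$,
\begin{equation}\label{PS}
\cI(v)-\cI(u_n)\ge\int_0^T\ip{\nabla_uF(t,u_n)}{v-u_n}\,dt-\varepsilon_n\|v-u_n\|_\infty\quad(v\in C).
\end{equation}
We use Szulkin's saddle-point theorem \cite[Theorem 3.5]{Sz}, which for $\cE$ reads as follows. Let $C=X_1\oplus X_2$ with $\dim X_1<\infty$, and let every (PS)-sequence have a convergent subsequence. If the supremum of $\cE$ over some sphere of $X_1$ centred at $0$ is less than $\inf_{X_2}\cE$, then $\cE$ has a critical point.

\begin{proposition}\label{sp}
If $j(x,x)-V(x)\to-\infty$ and all (PS)-sequences are bounded, then problem \eqref{sys}-\eqref{bc} has a solution.
\end{proposition}

\begin{proof}
Take $X_1=\R^N$ and let $X_2$ consist of the functions with mean value zero. On $X_1$ we have $\cE(x)=j(x,x)-V(x)$. The set $X_2\cap\cK$ is bounded, so $\cE$ is bounded from below on $X_2$. Bounded sequences in $\cK$ have convergent subsequences. The saddle-point theorem and Theorem \ref{crit} now give a solution.
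\end{proof}

\begin{theorem}\label{saddle}
Problem \eqref{sys}-\eqref{bc} has a solution in each of the following cases:

(i) $j|_{d_N^1}\equiv0$, $j$ is bounded on $D(j)\cap\overline D_{Ta}$, and $V_\rho^-(x)\to+\infty$;

(ii) $j|_{d_N^1}\equiv0$ and $V_\rho^-(x)-\varepsilon\ell(x)\to+\infty$ for some $\varepsilon>0$;

(iii) $j$ is finite on $d_N^1$ and $V_\rho^-(x)-j(x,x)-\rho\ell(x)\to+\infty$.
\end{theorem}

\begin{proof}
In all three cases $j(x,x)-V(x)\to-\infty$. By Proposition \ref{sp}, it is enough to show that the centres $x_n$ of a (PS)-sequence $\{u_n\}$ are bounded. We have
\begin{equation}\label{level}
V_\rho^-(x_n)-J(u_n)\le c_\Phi-\cE(u_n),
\end{equation}
and the right-hand side is bounded. This settles case $(i)$, in which $J(u_n)$ is bounded. For the other two cases we deduce from \eqref{PS} that
\begin{equation}\label{Jest}
J(u_n)\le\cI(v)+(\ell(x_n)+\varepsilon_n)\|v-u_n\|_\infty\quad(v\in\cD).
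\end{equation}
In case $(iii)$ we take $v=x_n$ and get $J(u_n)\le j(x_n,x_n)+\rho\ell(x_n)+\rho\varepsilon_n$. Then \eqref{level} bounds $x_n$.

In case $(ii)$, $\cI$ is invariant under the addition of constants, by \eqref{A1} in the Appendix. The set $\{v\in\cD:v(0)=0\}$ is relatively compact, so it contains a finite $\varepsilon$-net $v_1,\dots,v_m$. For each $n$, one of the functions $v=v_i+u_n(0)$ satisfies $\|v-u_n\|_\infty\le\varepsilon$. Hence \eqref{Jest} gives
$$J(u_n)\le\max_i\cI(v_i)+\varepsilon\ell(x_n)+\varepsilon\varepsilon_n,$$
and again \eqref{level} bounds $x_n$.
\end{proof}

Theorem \ref{min} contains \cite[Corollary 4.9]{Je} and the first half of \cite[Theorem 4.15]{Je}. Theorem \ref{saddle} $(i)$ contains the second half and \cite[Theorem 4.12]{Je}. From case $(iii)$ and \eqref{comp} we get the following extension of the latter to a much wider class of functions $j$.

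\begin{corollary}\label{bdd}
If $\nabla_uF$ is bounded, $j$ is finite on $d_N^1$ and $V(x)-j(x,x)\to+\infty$, then problem \eqref{sys}-\eqref{bc} has a solution.
\end{corollary}

Conditions of the next type were introduced by Tang \cite{Ta} for classical second order systems. The point here is the constant, which is optimal for $0<\alpha<1$ in the sense of Remark \ref{powersharp}.

\begin{corollary}\label{power}
Let $|\nabla_uF(t,x)|\le g(t)|x|^\alpha+c$, where $\alpha>0$ and $g\ge0$ is integrable. Problem \eqref{sys}-\eqref{bc} has a solution if
$$\limsup|x|^{-\alpha}V(x)<-\rho\|g\|_{L^1},$$
and also if
$$j|_{d_N^1}\equiv0\quad\mbox{and}\quad\liminf|x|^{-\alpha}V(x)>\rho\|g\|_{L^1}.$$
\end{corollary}

\begin{proof}
We have $\ell(x)\le\|g\|_{L^1}(|x|+\rho)^\alpha+cT$. Apply \eqref{comp} together with Theorem \ref{min} or Theorem \ref{saddle} $(ii)$.
\end{proof}

\section{The scalar case}\label{s5}

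\noindent Let $N=1$. We call $j$ \emph{submodular} if
$$j(z\vee z')+j(z\wedge z')\le j(z)+j(z')\quad(z,z'\in\R^2),$$
where $\vee$ and $\wedge$ denote the componentwise maximum and minimum. Every $j$ of the form $j_1(x)+j_2(y)$ is submodular. So is every $j$ that vanishes on the diagonal (see the Appendix).

The proof of the next theorem is inspired by the result of Bereanu and Mawhin \cite{BeMa} that, for the periodic problem with a singular $\phi$, a lower and an upper solution need not be ordered. Here neither is given, and the energy is used instead.

\begin{theorem}\label{scalar}
Let $N=1$, let $j$ be submodular, and assume that
$$\limsup_{x\to-\infty}\,[V(x)-j(x,x)]=\limsup_{x\to+\infty}\,[V(x)-j(x,x)]=+\infty.$$
Then problem \eqref{sys}-\eqref{bc} has a solution. In particular, this is so whenever $j|_{d_1^1}\equiv0$ and $V\to+\infty$.
\end{theorem}

\begin{proof}
The hypothesis and the convexity of $j$ show that $j$ is finite on the diagonal. Thus $\beta(r):=\max\{j(r,r),j(-r,-r)\}$ is finite and nondecreasing for $r\ge0$. A function $v\in\cK$ that vanishes somewhere has $\|v\|_\infty\le Ta$. Hence
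$$m:=\inf\{\cE(v):v\in\cD,\ v\mbox{ vanishes somewhere}\}>-\infty.$$
Choose $x_-<0<x_+$ with $\cE(x_\pm)<m$, and put $R_0:=\max\{x_+,-x_-,Ta\}$ and $R:=R_0+Ta$.

\medskip
\emph{Step 1: a modified problem.} Choose an odd continuous function $p$, equal to zero on $[0,R]$ and nonnegative on $[R,\infty)$, so large that $\widehat F(t,x):=F(t,x)+\int_0^xp$ satisfies
\begin{equation}\label{big}
T\operatorname{sgn}(x)\,\widehat F_u(t,x)\ge\beta(|x|+Ta+1)+|x|\qquad(|x|\ge R+1,\ t\in[0,T]).
\end{equation}
Integration of \eqref{big} gives $\int_0^T\widehat F(t,\pm r)\,dt\ge\beta(r)+r-c$ for $r\ge R+2$, with a constant $c$. So the first hypothesis of Proposition \ref{sp} holds for $\widehat F$.

Suppose that a (PS)-sequence $\{u_n\}$ of the modified energy is unbounded. Along a subsequence, $\min u_n\to+\infty$ or $\max u_n\to-\infty$. The two cases are symmetric, and we treat the first. Take $v=r_n:=\max u_n+1$ in \eqref{PS}. Since $1\le r_n-u_n\le Ta+1$, for large $n$ we obtain from \eqref{big}
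$$\beta(r_n)+\min u_n\le\int_0^T\widehat F_u(t,u_n)(r_n-u_n)\,dt\le\beta(r_n)+\varepsilon_n(Ta+1),$$
which is impossible. By Proposition \ref{sp}, the problem with $\widehat F$ in place of $F$ has a solution $\hat u$.

If $\|\hat u\|_\infty\le R$, then $\hat u$ solves the original problem. Otherwise, by symmetry, we may assume that $\max\hat u>R$. Then $\hat u>R_0$ and $p(\hat u)\ge0$ on $[0,T]$.

\medskip
\emph{Step 2: a local minimizer.} Let $F^*(t,x):=F(t,x)$ for $x\le\hat u(t)$, and
$$F^*(t,x):=F(t,\hat u(t))+F_u(t,\hat u(t))(x-\hat u(t))-\tfrac12(x-\hat u(t))^2\quad\mbox{for }x>\hat u(t).$$
Then $F^*$ satisfies $(H_F)$ and tends to $-\infty$ as $x\to+\infty$, uniformly in $t$. So the corresponding energy $\cE^*$ has a minimizer $u$ on $\{v\in C:v\ge0\}$, and
$$\cE^*(u)\le\cE^*(x_+)=\cE(x_+)<m.$$
If $u$ vanished somewhere, we would have $u\le Ta<\hat u$, and so $\cE^*(u)=\cE(u)\ge m$. Therefore $u>0$ on $[0,T]$. Thus $u$ is a local minimizer of $\cE^*$ in $C$, and hence a critical point.

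\medskip
\emph{Step 3: comparison.} Put $y:=(u-\hat u)^+$. Use \eqref{cp} for $u$ and $F^*$ with $v=u\wedge\hat u=u-y$, and for $\hat u$ and $\widehat F$ with $v=u\vee\hat u=\hat u+y$. Adding the two inequalities gives
\begin{align*}
\cI(u\wedge\hat u)+\cI(u\vee\hat u)-\cI(u)-\cI(\hat u)&\ge\int_0^T\big[\widehat F_u(t,\hat u)-F^*_u(t,u)\big]y\,dt\\
&=\int_0^T[p(\hat u)+y]\,y\ \ge\ \int_0^Ty^2.
\end{align*}
On the left the terms in $\Psi$ cancel, and what remains is nonpositive by submodularity. Hence $u\le\hat u$, so that $F_u^*(t,u)=F_u(t,u)$. By Theorem \ref{crit}, $u$ solves \eqref{sys}-\eqref{bc}.
\end{proof}

\begin{example}
Let $q,h\in C$ have mean value zero, and let $f:\R\to\R$ be an arbitrary continuous function. For the equation
$$-[\phi(u')]'=q(t)f(u)+\frac{u}{1+u^2}+h(t)$$
we have $V(x)=\frac T2\log(1+x^2)$. So it has a solution satisfying \eqref{bc} for every $j$ that vanishes on the diagonal, however fast $f$ grows or oscillates.
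\end{example}

\section{Nonexistence and optimality}\label{s6}

\noindent In this section $j|_{d_N^1}\equiv0$. By \eqref{A1}, condition \eqref{bc} is then invariant under the addition of constants to $u$, and it implies $\phi(u')(0)=\phi(u')(T)$. Consequently,
\begin{equation}\label{mean}
\int_0^Tf=0\quad\mbox{whenever }-[\phi(u')]'=f\mbox{ and \eqref{bc} holds.}
\end{equation}
A \emph{reference pair} $(A,h)$ consists of a function $h\in C$ and a solution $A$ of $-[\phi(A')]'=h(t)$ satisfying \eqref{bc}. In particular, $\int_0^Th=0$.

\begin{proposition}\label{ref}
(i) For each $\kappa<\rho$ there are a reference pair $(A,h)$ and $t_1,t_2\in[0,T]$ with $|A(t_1)-A(t_2)|>2\kappa$.

(ii) For each reference pair $(A,h)$ and each $\eta>0$ there is $\delta>0$ with the following property. If $u$ solves $-[\phi(u')]'=h+f$ and \eqref{bc}, where $f\in C$ and $\|f\|_{L^1}\le\delta$, then
$$|(u-A)(t)-(u-A)(t')|\le\eta\quad(t,t'\in[0,T]).$$
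\end{proposition}

\begin{proof}
$(i)$ Choose $(x,y)\in D(j)\cap\overline D_{Ta}$ with $Ta+|y-x|>4\kappa$, and write $y-x=|y-x|\nu$ with $|\nu|=1$. Put $t_*:=(T+|y-x|/a)/2$. Let $v(0)=x$, $v'=a\nu$ on $(0,t_*)$ and $v'=-a\nu$ on $(t_*,T)$. Then $v(T)=y$, so $v\in\cD$, and $|v(t_*)-v(0)|=at_*>2\kappa$.

The functional $\cI(u)+n\|u-v\|_{L^2}^2$ has a minimizer $A_n$. By Theorem \ref{crit}, $(A_n,2n(v-A_n))$ is a reference pair. Since $n\|A_n-v\|_{L^2}^2\le\cI(v)$ and the $A_n$ are equi-Lipschitz, $A_n\to v$ uniformly. Take $A=A_n$ with $n$ large.

$(ii)$ Otherwise there are solutions $u_n$ that violate the conclusion, with $\|f_n\|_{L^1}\to0$. We may assume that $u_n(0)=A(0)$ and that $u_n\to u$ uniformly. By Theorem \ref{crit}, $A$ minimizes $E(v):=\cI(v)-\int_0^T\ip hv$, and $u_n$ minimizes $E(v)-\int_0^T\ip{f_n}v$. Hence
$$E(u_n)\le E(A)+2Ta\|f_n\|_{L^1},$$
and $u$ also minimizes $E$. The strict convexity of $\Phi$ forces $u'=A'$. So $u=A$, a contradiction.
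\end{proof}

For $N\ge2$ we place a potential well around the moving point $A(t)$. The well has a flat bottom, and its walls get steeper as one moves in a fixed direction $e$. Constant functions cannot follow $A$, so they meet the walls, and this makes $V$ coercive. A solution, on the other hand, has to balance a very weak force parallel to $e$. We shall see that this allows it only a slight contact with the walls, all on one side, which is incompatible with \eqref{mean}.

\begin{proposition}\label{none}
Let $N\ge2$ and let $(A,h)$ be a reference pair. Let $e$ be a unit vector, and $P$ the orthogonal projection onto $e^\perp$. Let $g\ge0$ be continuous on $[0,T]$. Let $\psi\in C^1[0,\infty)$ and $\lambda,k\in C^1(\R)$ satisfy, for some $\eta,c>0$,
\begin{equation}\label{psi}
\psi=0\mbox{ on }[0,\eta],\qquad\psi'\ge0,\qquad(\psi')^2\le c\psi,
\end{equation}
\begin{equation}\label{lk}
\lambda>0,\quad\lambda'>0,\quad-1\le k'<0,\qquad|k'(s)|\,\frac{\lambda(r)^2}{\lambda'(r)}\le c\ \mbox{ if }|r-s|\le Ta.
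\end{equation}
With $s:=\ip xe$ and $w:=P(x-A(t))$, define
$$G(t,x):=g(t)\lambda(s)\psi(|w|)+\varepsilon\Big[k(s)+\sqrt{1+|w|^2}\Big].$$
If $\varepsilon>0$ is small enough, then problem \eqref{sys}-\eqref{bc} has no solution for either of the potentials $F(t,x)=\ip{h(t)}x\pm G(t,x)$.
\end{proposition}

\begin{proof}
Suppose that $u$ is a solution. Put $s(t):=\ip{u(t)}e$, $w(t):=P(u(t)-A(t))$ and
$$f:=\nabla_uG(\cdot,u)=\big[g\lambda'(s)\psi(|w|)+\varepsilon k'(s)\big]e+\bigg[g\lambda(s)\frac{\psi'(|w|)}{|w|}+\frac{\varepsilon}{\sqrt{1+|w|^2}}\bigg]w,$$
where $\psi'(|w|)/|w|$ is read as $0$ if $w=0$. By \eqref{mean}, $\int_0^Tf=0$. The component of this identity along $e$ is
\begin{equation}\label{bal}
\int_0^Tg\lambda'(s)\psi(|w|)=\varepsilon\int_0^T|k'(s)|\in(0,\varepsilon T].
\end{equation}
In particular, $|w(t_0)|>\eta$ for some $t_0$.

Let $M:=\max_t\lambda(s(t))^2/\lambda'(s(t))$. The oscillation of $s$ is at most $Ta$, so \eqref{lk} gives $M|k'(s(t))|\le c$ for all $t$. By the Cauchy-Schwarz inequality, \eqref{psi} and \eqref{bal},
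\begin{align*}
\Big(\int_0^Tg\lambda(s)\psi'(|w|)\Big)^2&\le\int_0^Tg\,\frac{\lambda(s)^2}{\lambda'(s)}\,\int_0^Tg\lambda'(s)\psi'(|w|)^2\\
&\le\|g\|_{L^1}M\,c\,\varepsilon\int_0^T|k'(s)|\ \le\ c^2T\|g\|_{L^1}\,\varepsilon.
\end{align*}
Together with \eqref{bal}, this yields
$$\|f\|_{L^1}\le3T\varepsilon+c\sqrt{T\|g\|_{L^1}\,\varepsilon},$$
a bound that does not depend on $u$. Take $\varepsilon$ so small that it is at most the number $\delta$ of Proposition \ref{ref} $(ii)$. Then $|w(t)-w(t_0)|\le\eta<|w(t_0)|$, and so $\ip{w(t)}{w(t_0)}>0$ for all $t$. Now $w(t_0)\perp e$, and the coefficient of $w$ in $f$ is positive. Thus $\ip{f(t)}{w(t_0)}>0$ for all $t$, which contradicts $\int_0^Tf=0$.
\end{proof}

\begin{example}
Consider the $2\pi$-periodic problem for the relativistic operator in the plane. Take $e=(1,0)$, $A(t)=(0,\frac12\sin t)$, $g=1$, $\psi(r)=(r-\frac14)_+^2$, $\lambda(s)=\exp s$ and $k(s)=\log(1+\exp(-s))$. With $w=x_2-\frac12\sin t$, we obtain
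$$F(t,x)=\frac{4x_2\sin t}{(4-\cos^2t)^{3/2}}+\exp(x_1)\big(|w|-\tfrac14\big)_+^2+\varepsilon\Big[\log\big(1+\exp(-x_1)\big)+\sqrt{1+w^2}\Big].$$
The integral $\int_0^{2\pi}(|w|-\frac14)_+^2\,dt$ has a positive lower bound independent of $x_2$, so $V\to+\infty$. Nevertheless, for small $\varepsilon>0$ there is no $2\pi$-periodic solution.
\end{example}

\begin{theorem}\label{counter}
Let $j|_{d_N^1}\equiv0$ and $0\le\kappa<\rho$. Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. In each of the following cases there is a potential $F$ with the stated property, such that $|\nabla_uF(t,x)|\le{\rm const}\cdot(1+\omega(|x|))$ and problem \eqref{sys}-\eqref{bc} has no solution:

(i) $N\ge2$ and $V(x)-\kappa\ell(x)\to+\infty$;

(ii) $N\ge1$ and $V(x)+\kappa\ell(x)\to-\infty$.
\end{theorem}

\begin{proof}
Take $(A,h)$, $t_1$ and $t_2$ from Proposition \ref{ref} $(i)$, and put $L:=|A(t_1)-A(t_2)|$. Fix $\eta>0$ with
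$$\kappa_1:=L/2-3\eta>\kappa.$$
For $i=1,2$, let $g_i\ge0$ be continuous, with integral $1$ and with support in $\{t:|A(t)-A(t_i)|\le\eta\}$.

Choose $s_0=0<s_1<s_2<\dots$ with $s_n-s_{n-1}\ge2$ and $\omega(s_n)\ge n$. Take $\lambda\in C^1(\R)$ with $0<\lambda'\le1$, $\lambda(s)=\exp s$ for $s\le0$, and $\lambda(s_n)=n+1$. Then $0<\lambda(s)\le2+\omega(|s|)$ and $\lambda(+\infty)=+\infty$. Define
$$\mu(s):=\max_{|r-s|\le Ta}\frac{\lambda(r)^2}{\lambda'(r)},\qquad k(s):=\int_s^\infty\min\Big\{1,\exp(-r),\frac1{\mu(r)}\Big\}\,dr.$$
Then \eqref{lk} holds and $k>0$. Moreover $k'=-1$ near $-\infty$, so $k(-\infty)=+\infty$. Below, $c_1,c_2,\dots$ are constants independent of $x$.

\medskip
\emph{Case $N\ge2$.} Choose $e\perp A(t_1)-A(t_2)$ and $g:=(g_1+g_2)/2$. Let $\psi(r):=\int_0^r\chi$, where $\chi$ is smooth and compactly supported, $0\le\chi\le1$, $\chi=0$ on $[0,\eta]$ and $\chi=1$ on $[2\eta,L]$. Then $\psi$ is bounded and $1$-Lipschitz, and $\psi(r)\ge\min\{r,L\}-2\eta$. Also \eqref{psi} holds, because $\chi(r)^2=2\int_0^r\chi\chi'\le2\|\chi'\|_\infty\psi(r)$. Take $\varepsilon$ and $F=\ip hx\pm G$ as in Proposition \ref{none}. There is no solution, and $\nabla_uF$ has the required growth.

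For any $x$, the numbers $r_i:=|P(x-A(t_i))|$ satisfy $r_1+r_2\ge L$. Hence $\psi(r_1)+\psi(r_2)\ge L-4\eta$, and
$$\int_0^Tg(t)\,\psi\big(|P(x-A(t))|\big)\,dt\ge\frac{\psi(r_1)+\psi(r_2)}2-\eta\ge\kappa_1.$$
Since $\int_0^Th=0$, it follows that
\begin{equation}\label{lowV}
\pm V(x)\ge\kappa_1\lambda(s)+\varepsilon T\big(k(s)+|Px|\big)-c_1,\qquad s=\ip xe.
\end{equation}
On the other hand, $\int_0^Tg=1$, $\psi'\le1$ and $\lambda'\le1$ give
$$\ell(x)\le\|h\|_{L^1}+\lambda(s+\rho)+\sup\psi+2\varepsilon T\le\lambda(s)+c_2.$$
Therefore $\pm V(x)-\kappa\ell(x)\to+\infty$. This proves $(i)$, and also $(ii)$ for $N\ge2$.

\medskip
\emph{Case $N=1$.} Label the points so that $A(t_1)>A(t_2)$, and put $q:=(g_1-g_2)/2$. Then $\int_0^Tq=0$, $\|q\|_{L^1}=1$ and $\int_0^TqA\ge\kappa_1$. Let $\Lambda$ be a primitive of $\lambda$, and set
$$F(t,x):=h(t)x+q(t)\Lambda(x-A(t))-k(x).$$
Its gradient has the required growth. Since $0<\Lambda''\le1$, Taylor's formula at $x$ gives
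\begin{equation}\label{lowV1}
-V(x)\ge\kappa_1\lambda(x)+Tk(x)-c_3.
\end{equation}
Also $\ell(x)\le\lambda(x)+c_4$, and so $V+\kappa\ell\to-\infty$.

Suppose that $u$ is a solution. Put $w:=u-A$, $p:=\phi(u')-\phi(A')$ and $\theta:=1/\lambda$. Then $-p'=q\lambda(w)+|k'(u)|$. As is customary for equations with an indefinite weight, we divide by $\lambda(w)$ and integrate. Using $\int_0^Tq=0$ and $p(0)=p(T)$, we get
$$0<\int_0^T|k'(u)|\,\theta(w)=p(0)\big[\theta(w(0))-\theta(w(T))\big]+\int_0^Tp\,w'\,\theta'(w).$$
The monotonicity of $\phi$ gives $pw'\ge0$, and that of $\partial j$ gives $p(0)[w(0)-w(T)]\ge0$. Since $\theta$ is decreasing, the right-hand side is nonpositive, a contradiction.
\end{proof}

\begin{remark}\label{powersharp}
Let $0<\alpha<1$. In the above proof we may instead choose $\lambda$ with $\lambda(s)=s^\alpha$ for large $s$. Then $|\nabla_uF(t,x)|\le g(t)|x|^\alpha+{\rm const}$ with $\|g\|_{L^1}=1$, where $g=|q|$ if $N=1$. By \eqref{lowV} and \eqref{lowV1}, $\liminf|x|^{-\alpha}|V(x)|\ge\kappa_1>\kappa$. So, when $j|_{d_N^1}\equiv0$, the constant $\rho$ cannot be lowered in the first condition of Corollary \ref{power} for any $N$, nor in the second for any $N\ge2$.
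\end{remark}

We now have all the parts of the main result.

\begin{theorem}\label{main}
Assume that $j|_{d_N^1}\equiv0$ and that $j$ is bounded on $D(j)\cap\overline D_{Ta}$. Let $r\ge0$, and let $V_r^\pm$ and $\rho$ be given by \eqref{Vr} and \eqref{rho}.

(i) Problem \eqref{sys}-\eqref{bc} is solvable for every $F$ with $V_r^-\to+\infty$ if and only if $r\ge\rho$ or $N=1$.

(ii) Problem \eqref{sys}-\eqref{bc} is solvable for every $F$ with $V_r^+\to-\infty$ if and only if $r\ge\rho$.

\noindent Whenever solvability fails, it already fails for a potential whose gradient grows no faster than any prescribed nondecreasing unbounded function of $|x|$.
\end{theorem}

\begin{proof}
If $r\ge\rho$, then $V_r^-\le V_\rho^-$ and $V_r^+\ge V_\rho^+$, so Theorems \ref{saddle} $(i)$ and \ref{min} apply. If $N=1$ and $V_r^-\to+\infty$, then $V\to+\infty$ and Theorem \ref{scalar} applies. In the remaining cases, use Theorem \ref{counter} with $\kappa=r$, together with \eqref{comp}.
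\end{proof}

\begin{remark}
The boundedness of $j$ is used only for the sufficiency in $(i)$ when $N\ge2$. Without it, $\rho$ is still the exact threshold in the following form: for $N\ge2$, the condition $V-\kappa\ell\to+\infty$ implies solvability if $\kappa>\rho$ (Theorem \ref{saddle} $(ii)$) and does not if $\kappa<\rho$ (Theorem \ref{counter}). For such $j$ we have not decided the endpoint $\kappa=\rho$, nor whether $\varepsilon=0$ is allowed in Theorem \ref{saddle} $(ii)$. No optimality is claimed for Theorem \ref{saddle} $(iii)$.
\end{remark}

\section{Appendix}

\noindent\emph{Existence of a centre.} We prove \eqref{centre} by the classical argument for enclosing a closed curve in a ball (see \cite{Ni}). Let $u\in\cD$, and close the curve $u$ with the segment from $u(T)$ to $u(0)$. The resulting closed curve has length at most $Ta+\sigma=4\rho$. Choose points $y_1,y_2$ that divide it into two arcs of equal length, and let $x:=(y_1+y_2)/2$. Every point $y$ of the curve lies on one of these arcs, so
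$$|y-x|\le\tfrac12\big(|y-y_1|+|y-y_2|\big)\le\rho.$$

\medskip
\noindent\emph{Translation invariance.} If $j$ satisfies $(H_j)$ and vanishes on $d_N^1$, then
\begin{equation}\label{A1}
j(z+\zeta)=j(z)\qquad(z\in\R^N\times\R^N,\ \zeta\in d_N^1).
\end{equation}
Indeed, for $0<\tau<1$ convexity gives $j((1-\tau)z+\zeta)\le(1-\tau)j(z)+\tau j(\zeta/\tau)=(1-\tau)j(z)$. Letting $\tau\to0$, lower semicontinuity gives $j(z+\zeta)\le j(z)$. The reverse inequality follows on replacing $(z,\zeta)$ by $(z+\zeta,-\zeta)$. As a consequence, $\partial j(z+\zeta)=\partial j(z)$, and $\xi_1+\xi_2=0$ for all $(\xi_1,\xi_2)\in\partial j(z)$.

\medskip
\noindent\emph{Submodularity.} If moreover $N=1$, then by \eqref{A1} we have $j(x,y)=j_0(y-x)$ with $j_0$ convex. The submodularity inequality is trivial when $z=(x,y)$ and $z'=(x',y')$ are ordered. Otherwise we may assume $x>x'$ and $y<y'$. Then $y'-x$ and $y-x'$ lie between $y-x$ and $y'-x'$ and have the same sum. By convexity,
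$$j_0(y'-x)+j_0(y-x')\le j_0(y-x)+j_0(y'-x'),$$
which is the required inequality.

\end{document}
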